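\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Moduli of bundles over Kodaira surfaces]{Determinant line bundles and moduli of vector bundles over Kodaira surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aprodu, Moraru and Toma that the two-dimensional moduli spaces of rank-2 bundles in the non-filtrable range on a primary Kodaira surface are again primary Kodaira surfaces, with the same base and the dual fibre. The method also shows that they are always homeomorphic to an unramified double cover of the original surface.
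\end{abstract}

\maketitle

\section{Introduction}

A primary Kodaira surface is a principal bundle $X\to B$ over an elliptic curve, with fibre an elliptic curve $T$, which is not topologically trivial. These surfaces are holomorphic symplectic and non-K\"ahler, and Toma \cite{Toma} showed that suitable moduli spaces of sheaves on them are compact holomorphic symplectic manifolds. Aprodu, Moraru and Toma \cite{AMT} identified the two-dimensional moduli spaces $\cM$ of rank-2 sheaves with fixed determinant in the non-filtrable range: they are primary Kodaira surfaces with base $B$ and fibre $T^*=\Pic^0(T)$. Boulter \cite{Boulter} later proved that the analogous spaces of any positive dimension are non-K\"ahler and have no simply connected components.

The difficult step in \cite{AMT} is to exclude that $\cM$ is a torus. For this, a universal bundle is constructed on an \'etale cover of the hypothetical torus and viewed as a family parametrised by $X$. The generically unstable, stable and properly semi-stable cases are then ruled out separately, with the help of \cite{Teleman-CCM}.

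In this paper, we replace that step by one observation. A suitable union $Z$ of fibres of $X$ is homologous to zero, so $\cO_X(-Z)$ deforms to $\cO_X$. Taking determinants of cohomology, we find that the effective divisor
\[
\{E\in\cM : H^0(Z,E|_Z)\neq 0\}
\]
is homologous to zero in $\cM$. No global universal family is involved. To find the base and the fibre, we note that each spectral curve is a principal polarisation of $B\times T^*$, so that its Jacobian is $B\times T^*$ itself. This trivialises $\cM$ locally over $B$. We therefore do not need the compactness theorem and the symplectic form of \cite{Toma}, the existence theorem of \cite{ABT}, or the classification of surfaces. No result of \cite{AMT} is used.

Several of the ideas come from earlier work. The spectral construction, the class of the spectral curve and the description of bundles with smooth spectral curve are due to Br\^{\i}nz\u anescu and Moraru \cite{BM1,BM2}; we prove the cases that we need. Jacobians of genus-2 curves appear in this problem in \cite{ABT,AMT}, and our treatment of them is Weil's classical argument \cite{Weil}. The continuity of a determinant map, going from $\Pic(\cM)$ to $\Pic(X)$, is used in \cite[Section 5]{AMT} to compare the two surfaces once $\cM$ is known to be a Kodaira surface. Teleman \cite{Teleman-det} studied the variation of determinant line bundles under twisting, with applications to moduli spaces over class VII surfaces. Our observation is also a holomorphic form of the fact that Donaldson's $\mu$-map vanishes rationally on torsion classes.

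The last section is not needed for the main theorem. There we show that $\cM$ is homeomorphic to an unramified double cover of $X$. In \cite{AMT} this was obtained for a cover of unspecified degree, assuming that a universal bundle exists.

\section{Rank-2 sheaves on Kodaira surfaces}
\label{sec:prelim}

Let $\pi:X\to B$ be a primary Kodaira surface with fibre $T$. We write $T_b=\pi^{-1}(b)$ and $E_b=E|_{T_b}$. Translations act trivially on $T^*$, so $\Pic^0(T_b)=T^*$ canonically. Recall that $K_X\cong\cO_X$, that $\chi(\cO_X)=0$, and that the class of a fibre generates the torsion subgroup of $H^2(X,\mathbb Z)$ \cite[V.5]{BHPV}. We denote its order by $d=d(X)$. In particular, line bundles on $X$ have degree zero on the fibres, and the Riemann--Roch formula reads $\chi(E)=\frac12c_1(E)^2-c_2(E)$.

Fix $\delta\in\Pic(X)$ and $c_2\in\mathbb Z$, and put $c_1=c_1(\delta)$. We assume throughout that
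\begin{equation}
\label{eq:hyp}
\begin{split}
\Delta(2,c_1,c_2)&:=\frac12\Big(c_2-\frac{c_1^2}{4}\Big)=\frac14,\\
m(2,c_1)&:=-\frac12\max_{\xi\in\NS(X)}\Big(\frac{c_1}{2}-\xi\Big)^2>\frac14 .
\end{split}
\end{equation}
Let $\cM$ be the moduli space of rank-2 torsion-free sheaves on $X$ with determinant $\delta$ and second Chern class $c_2$. Such a sheaf has no subsheaf of rank one: a saturated one, of class $\xi$, would give $c_2\ge\xi\cdot(c_1-\xi)$, hence $\Delta(2,c_1,c_2)\ge m(2,c_1)$. This is the meaning of the \emph{non-filtrable range} \cite{BL}. The sheaves in $\cM$ are thus simple, and stable for every Gauduchon metric.

About $\cM$ we use only its local deformation theory (see \cite{Toma}, in particular Corollary 3.4). It is smooth of dimension $8\Delta(2,c_1,c_2)=2$, universal sheaves exist locally on it, and flat families induce holomorphic maps to it. We also need two standard tools.

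\medskip

\emph{The seesaw principle.} Let $\rho:Y\to S$ be a principal $T$-bundle over a complex manifold. A line bundle on $Y$ of degree zero on the fibres defines a holomorphic map $S\to T^*$. Two line bundles define the same map if and only if they differ by $\rho^*N$, and $N\in\Pic(S)$ is then unique. Locally on $S$, every holomorphic map to $T^*$ arises in this way, by pulling back the Poincar\'e bundle. By the Leray sequence of $\cO_Y^*$, the same is true globally if $H^2(S,\cO_S^*)=0$, for example if $S$ is a curve.

\medskip

\emph{Determinants of cohomology} (\cite[Chapter III]{BS}, \cite{KM}). Let $h:W\to S$ be a proper holomorphic map of complex manifolds and $\cF$ a coherent sheaf on $W$, flat over $S$. Locally on $S$, and compatibly with base change, $Rh_*\cF$ is a finite complex of vector bundles. The line bundle
\[
\cD(\cF):=(\det Rh_*\cF)^{-1}
\]
commutes with base change and is multiplicative in exact sequences. Multiplication of $\cF$ by a unit $u$ of $\cO_S$ acts on it by $u^{-\chi(\cF_s)}$.

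If the fibres of $h$ are curves and $\chi(\cF_s)=0$, the complex may be taken to be a square matrix. Its determinant is a canonical section $\theta$ of $\cD(\cF)$, again multiplicative and compatible with base change, which vanishes exactly where $H^0(\cF_s)\ne0$. For the Poincar\'e bundle $\mathcal P$ on $T\times T^*\to T^*$, the divisor of $\theta$ is the reduced point $(0)$. If $S$ is a curve and $\theta\not\equiv0$, then $h_*\cF=0$ and the order of $\theta$ at $s$ is the length of $(R^1h_*\cF)_s$.

\section{Spectral curves}
\label{sec:spectral}

Consider the abelian surface $J=B\times T^*$, its projection $p:J\to B$, the class $f$ of a fibre of $p$, and the section $\Sigma_0=B\times\{0\}$.

Let $E$ be a torsion-free sheaf on $X$ with $\pi_*E=0$. Every $E\in\cM$ has this property, since a line subbundle $N\subset\pi_*E$ would give a rank-one subsheaf $\pi^*N\subset E$. The sheaf $E$ is flat over $B$, with $\chi(E_b)=0$ for all $b$ and $H^0(E_b)=0$ for general $b$. Over an open set $U\subset B$ on which $X$ is trivialised, take the divisor of the section $\theta$ attached to $E\otimes\mathcal P^{-1}$ on $U\times T\times T^*\to U\times T^*$. Changing the trivialisation twists this sheaf by a line bundle from $U\times T^*$, so the divisors glue. The result is the \emph{spectral curve} $C_E$, an effective divisor on $J$ with support
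\[
\{(b,\lambda)\in J : H^0(E_b\otimes\lambda^{-1})\ne0\}.
\]
By base change, and because $R^1\pi_*E$ has length $-\chi(E)$,
\begin{equation}
\label{eq:zero}
\cO_J(C_E)|_{\Sigma_0}\cong\cD(E)\in\Pic(B),\qquad C_E\cdot\Sigma_0=-\chi(E).
\end{equation}

For $\mu\in\Pic(X)$, let $\Sigma_\mu$ be the graph of $b\mapsto\mu_b$. By the seesaw principle every section of $p$ has this form. Moreover,
\begin{equation}
\label{eq:sections}
\Sigma_\mu\cdot\Sigma_{\mu'}=-\tfrac12\big(c_1(\mu)-c_1(\mu')\big)^2 .
\end{equation}
Indeed, a fibrewise translation reduces this to $\mu'=\cO_X$. If $\Sigma_\mu=\Sigma_0$, then $\mu$ comes from $B$ and both sides vanish. Otherwise $\pi_*\mu=0$ and $C_\mu=\Sigma_\mu$, so \eqref{eq:zero} applies. Since $c_1^2=4c_2-2\ne0$, the bundle $\delta$ falls under the second case.

\begin{lemma}
\label{lem:class}
Let $E$ be a rank-2 torsion-free sheaf with $\det E\cong\delta$ and $\pi_*E=0$. Then $C_E\in|\Sigma_0+\Sigma_\delta+p^*\fb|$, where $\fb=\cD(E)\otimes\cD(\delta)^{-1}$ has degree $c_2(E)$.
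\end{lemma}

\begin{proof}
For general $b$, the sheaf $E_b$ is a vector bundle of degree zero without sections. It is therefore semi-stable, hence an extension of two line bundles $\lambda_1,\lambda_2\in T^*$ \cite{Atiyah}. So $C_E$ cuts on $\{b\}\times T^*$ the divisor $(\lambda_1)+(\lambda_2)\sim(0)+(\delta_b)$. Thus $\cO_J(C_E-\Sigma_0-\Sigma_\delta)$ is trivial on the general fibre of $p$, hence on every fibre, and equals $p^*\fb$ for some $\fb$. Restricting to $\Sigma_0$, whose normal bundle is trivial, and using \eqref{eq:zero}, we get the formula for $\fb$ and $\deg\fb=\chi(\delta)-\chi(E)=c_2(E)$.
\end{proof}

Put $P=\Pic^{c_2}(B)$, a curve isomorphic to $B$.

\begin{lemma}
\label{lem:genus2}
For each $\fb\in P$, the system $|\Sigma_0+\Sigma_\delta+p^*\fb|$ has exactly one member $C=C_\fb$, which is a smooth connected curve of genus $2$. Let $\nu:C\to B$ and $g:C\to T^*$ be its projections. Then the homomorphism
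\begin{equation}
\label{eq:jac}
(\Nm,\sigma):\Pic^0(C)\longrightarrow\Pic^0(B)\times T^*,
\end{equation}
where $\Nm$ is the norm map of $\nu$ and $\sigma(\sum n_ix_i)=\sum n_ig(x_i)$, is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:sections}, the class $C$ of the system satisfies $C^2=-c_1^2+4c_2=2$ and $C\cdot f=2$. As $J$ is an abelian surface, $C$ is ample and $h^0(C)=C^2/2=1$.

The unique member $C$ contains no fibre of $p$, because $(C-f)^2=-2$ and effective divisors on $J$ are nef. If $C$ is not integral, it is therefore a sum of two sections. These add up to $\delta_b$ over each $b$, so $C=\Sigma_\mu+\Sigma_{\delta\otimes\mu^{-1}}$ for some $\mu$. Then \eqref{eq:sections} gives $2=C^2=-(c_1-2c_1(\mu))^2$, so $m(2,c_1)\le\frac14$, contrary to \eqref{eq:hyp}.

Hence $C$ is integral, of arithmetic genus $2$. If it were singular, it would be the image of a rational or elliptic curve. But such an image in $J$ is a point or a translate of an elliptic subgroup. So $C$ is smooth. By the Lefschetz theorem, $H_1(C,\mathbb Z)\to H_1(J,\mathbb Z)$ is onto, hence bijective, as both groups are free of rank $4$. The induced map of Albanese varieties, which is \eqref{eq:jac}, is thus an isomorphism.
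\end{proof}

For $C=C_\fb$, let $Y=X\times_BC$, with projections $\varphi:Y\to X$ and $\rho:Y\to C$. Call a line bundle on $Y$ \emph{tautological} if its restriction to $\rho^{-1}(x)$ is $g(x)$ for all $x\in C$. By the seesaw principle, tautological bundles exist and $\Pic(C)$ acts simply transitively on them. The next statement is a case of the spectral correspondence of \cite{BM2}.

\begin{proposition}
\label{prop:spectral}
The map $L\mapsto\varphi_*L$ is a bijection, on isomorphism classes, from tautological line bundles to rank-2 torsion-free sheaves $E$ with $\pi_*E=0$ and $C_E=C$. In particular, these sheaves are locally free.
\end{proposition}

\begin{proof}
Let $L$ be tautological. If $\nu^{-1}(b)$ consists of two points $x,x'$, then $(\varphi_*L)_b=g(x)\oplus g(x')$, with $g(x)\ne g(x')$. If $\nu^*(b)=2x$, then $(\varphi_*L)_b$ is the extension of $g(x)$ by itself given by the first-order deformation $dg_x$. It does not split, because $d\nu_x=0$ and $(\nu,g)$ is an immersion. It follows that $\pi_*\varphi_*L=0$ and that $\varphi_*L$ has spectral curve $C$.

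Conversely, let $C_E=C$. As $C$ contains no fibre of $p$, no $E_b$ has torsion or a line subbundle of positive degree. So $E$ is locally free and every $E_b$ is semi-stable; for general $b$ we have $E_b=g(x)\oplus g(x')$. For tautological $L$, the sheaf
\[
N_L=\rho_*\mathcal Hom(\varphi^*E,L)
\]
is thus torsion-free of rank one, that is, a line bundle on $C$. Since $N_{L\otimes\rho^*N}=N_L\otimes N$, there is exactly one $L$ with $N_L$ trivial. If $E\cong\varphi_*L'$, then the surjection $\varphi^*E\to L'$ trivialises $N_{L'}$, so $L'\cong L$. This proves injectivity.

For surjectivity, take a generator $\varphi^*E\to L$ of the trivial bundle $N_L$. It is not divisible by a local coordinate of $C$, so it is non-zero on each fibre of $\rho$. Let $v:E\to\varphi_*L$ be its adjoint. The image $I$ of $v_b$ then maps non-trivially to each quotient $g(x)$ of $(\varphi_*L)_b$, for $x\in\nu^{-1}(b)$. If $I$ had rank one, then $\deg I\ge0$ by semi-stability of $E_b$, and these maps would be isomorphisms. This would force $g(x)=g(x')$ in the unramified case, and split the extension in the ramified case. So $\det v_b$ is a non-zero section of a line bundle of degree zero, for every $b$, and $v$ is an isomorphism.
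\end{proof}

\section{The moduli surface}
\label{sec:moduli}

By Lemmas \ref{lem:class} and \ref{lem:genus2}, the spectral curve of $E\in\cM$ is $C_{H(E)}$, where
\[
H:\cM\to P,\qquad H(E)=\cD(E)\otimes\cD(\delta)^{-1}.
\]
Local universal sheaves are locally free by Proposition \ref{prop:spectral}, and $\cD$ commutes with base change, so $H$ is holomorphic. By Grauert's base change theorem, the curves $C_\fb$ are the fibres of a divisor $\cC\subset J\times P$, smooth over $P$.

\begin{lemma}
\label{lem:principal}
The map $H$ makes $\cM$ a holomorphic principal $T^*$-bundle over $P$. In particular, $\cM$ is non-empty, compact and connected.
\end{lemma}

\begin{proof}
Let $U\subset P$ be a disc over which $\cC$ has a section. Both $H^2(\cC_U,\cO)$ and $H^3(\cC_U,\mathbb Z)$ vanish, so $H^2(\cC_U,\cO^*)=0$. The seesaw principle for $X\times_B\cC_U\to\cC_U$ gives a holomorphic family $(L_\fb)_{\fb\in U}$ of tautological bundles. The two points of $C_\fb$ over $b$ add up to $\delta_b$, so $\det\varphi_*L_\fb\cong\delta\otimes\pi^*a(\fb)$ for a holomorphic map $a:U\to\Pic(B)$. The usual formula for the determinant of a direct image gives
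\[
\det\varphi_*(L_\fb\otimes\rho^*N)\cong\delta\otimes\pi^*\big(a(\fb)\otimes\Nm N\big),\qquad N\in\Pic(C_\fb).
\]
After twisting $L_\fb$ by a multiple of the section, we may assume that $\deg a(\fb)=0$.

For $t\in T^*$, let $N_{\fb,t}$ correspond to $(a(\fb)^{-1},t)$ under \eqref{eq:jac}. These are exactly the $N$ for which the determinant above is $\delta$. By Proposition \ref{prop:spectral} and Lemma \ref{lem:class}, the map
\[
U\times T^*\longrightarrow H^{-1}(U),\qquad(\fb,t)\longmapsto\varphi_*(L_\fb\otimes\rho^*N_{\fb,t})
\]
is well defined and bijective. It is holomorphic, because \eqref{eq:jac} depends holomorphically on $\fb$ and a family of curves with a section has a Poincar\'e bundle. As both sides are smooth surfaces, it is biholomorphic.

In this chart, translation by $t\in T^*$ sends $\varphi_*L$ to $\varphi_*(L\otimes\rho^*N)$, where $N$ corresponds to $(\cO_B,t)$ under \eqref{eq:jac}. This description involves no choices, so the local actions agree on overlaps.
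\end{proof}

It remains to see that this bundle is not topologically trivial. Let $G$ be a line bundle on $X$ with torsion first Chern class. For a local universal sheaf $\cE$ on $X\times V$, with $V\subset\cM$ open, consider the line bundle
\[
\cD(\cE)\otimes\cD(\cE\otimes G)^{-1}
\]
on $V$. Two universal sheaves are isomorphic locally over $\cM$. As the sheaves in $\cM$ are simple, the isomorphism is unique up to a unit of $\cO_\cM$. Such a unit acts trivially on the line bundle above, because $\chi(E\otimes G)=\chi(E)$. Hence these line bundles glue canonically to a line bundle $\Lambda(G)$ on $\cM$. The same construction applies to a holomorphic family of line bundles $G$.

\begin{lemma}
\label{lem:torsion}
The class of a fibre of $H$ has finite order in $H^2(\cM,\mathbb Z)$.
\end{lemma}

\begin{proof}
Fix $E_0\in\cM$, and choose distinct points $b_1,\dots,b_d\in B$ with $(b_i,0)\notin C_{E_0}$. Put $Z=T_{b_1}+\dots+T_{b_d}$. Then $c_1(\cO_X(-Z))=0$, so $\cO_X(-Z)=\exp(\alpha)$ for some $\alpha\in H^1(X,\cO_X)$. The family $\Lambda(\exp(s\alpha))$, $s\in\mathbb C$, joins $\cO_\cM$ to $\Lambda(\cO_X(-Z))$. Therefore
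\[
c_1\big(\Lambda(\cO_X(-Z))\big)=0 .
\]
On the other hand, the sequence $0\to E(-Z)\to E\to E|_Z\to0$ identifies $\Lambda(\cO_X(-Z))$ over $V$ with $\cD(\cE|_{Z\times V})$. The canonical sections $\theta$ thus give a global section of $\Lambda(\cO_X(-Z))$. It vanishes at $E$ exactly when $C_E$ passes through one of the points $(b_i,0)$.

Its zero set is a union of fibres of $H$ and does not contain $E_0$. It is non-empty: the image of $\cC\to J$ is a closed analytic set containing infinitely many irreducible curves, so the $C_\fb$ cover $J$. The zero divisor is therefore homologous to a positive multiple of a fibre of $H$, and its class is zero.
\end{proof}

\begin{theorem}
\label{thm:main}
Under the assumptions \eqref{eq:hyp}, $\cM$ is a primary Kodaira surface whose base is isomorphic to $B$ and whose fibre is $T^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:principal}, $\cM$ is a principal $T^*$-bundle over $P\cong B$. In the product $P\times T^*$ the class of a fibre has infinite order. By Lemma \ref{lem:torsion}, the bundle $\cM\to P$ is therefore not topologically trivial.
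\end{proof}

\section{The topological type}
\label{sec:top}

A primary Kodaira surface $X$ is homeomorphic to the product of $S^1$ with the circle bundle of Euler number $d(X)$ over $B$ \cite[V.5]{BHPV}. A closer look at $\Lambda$ computes this invariant for $\cM$.

\begin{lemma}
\label{lem:base}
For $N\in\Pic(B)$, the bundle $\Lambda(\pi^*N)$ is the pull-back of a line bundle of degree $-2\deg N$ on $P$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $\cO(\cC)$ on a slice $\{\mathrm{pt}\}\times P$. The spectral construction, carried out in families, gives a divisor on $J\times\cM$. It has the same reduced fibres over $\cM$ as $(\mathrm{id}\times H)^*\cC$, so the two coincide. As in Lemma \ref{lem:torsion}, replacing $N$ by $N(-b)$, with $b$ general, thus multiplies $\Lambda(\pi^*N)$ by the pull-back of $\cO(\cC)|_{\{(b,0)\}\times P}$. Any $N$ is represented by a divisor avoiding a given finite set, so it suffices to prove that $k=2$ (compare \cite[Section 3]{Boulter}).

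Let $\eta$ be the class of a point of $P$. The class of $\cC$ is $C+\gamma+k\eta$, where $C$ is the class of the $C_\fb$ and $\gamma\in H^1(B)\otimes H^1(P)$ is the mixed part of the class of a Poincar\'e bundle; one has $\gamma^2=-2f\eta$. On $P$, the higher direct images of $\cO(\cC)$ vanish, and its direct image is a line bundle trivialised by the equation of $\cC$. Hence $\chi(\cO(\cC))=0$. Riemann--Roch on the abelian threefold $J\times P$ now gives
\[
0=\cC^3=3k\,C^2-6\,C\cdot f=6k-12.\qedhere
\]
\end{proof}

Let $\Pic^\tau(X)$ be the group of line bundles with torsion first Chern class. For $G\in\Pic^\tau(X)$, formula \eqref{eq:sections} gives $\Sigma_G\cdot\Sigma_0=0$, so $G_b$ is a constant $r(G)\in T^*$.

\begin{lemma}
\label{lem:fibre}
The restriction of $\Lambda(G)$ to a fibre $\Phi\cong T^*$ of $H$ is $\cO_{T^*}\big((0)-(-r(G))\big)$.
\end{lemma}

\begin{proof}
The points of $\Phi$ are the bundles $\varphi_*(L\otimes\rho^*N)$, with $L$ fixed and $N\in\ker\Nm$, and $\sigma$ identifies $\ker\Nm$ with $T^*$. Let $\mathcal N$ be a Poincar\'e bundle on $C\times\Pic^0(C)$, and $\mathcal N_x$ its restriction to $\{x\}\times\Pic^0(C)$.

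We have $\rho_*(L\otimes\varphi^*G)=0$, and $R^1\rho_*(L\otimes\varphi^*G)$ is a torsion sheaf whose lengths are given by the pull-back under $g$ of the point $-r(G)$. Write $g^*\big((0)-(-r(G))\big)=\sum n_xx$. By the projection formula and the multiplicativity of $\cD$, the bundle $\Lambda(G)|_\Phi$ is the restriction of $\bigotimes\mathcal N_x^{\otimes n_x}$ to $\ker\Nm$.

Both $\bigotimes\mathcal N_x^{\otimes n_x}$ and $\sigma^*\cO_{T^*}\big((0)-(-r(G))\big)$ are topologically trivial on $\Pic^0(C)$, and both pull back to $\cO_C(\sum n_xx)$ under the Abel--Jacobi map. By the autoduality of the Jacobian they are isomorphic.
\end{proof}

\begin{theorem}
\label{thm:top}
We have $d(\cM)=2d(X)$. Consequently, $\cM$ is homeomorphic to an unramified double cover of $X$, and is not homeomorphic to $X$.
\end{theorem}

\begin{proof}
The homomorphism $r$ is non-constant on $\Pic^0(X)$. Otherwise the family $\exp(s\alpha)$ of Lemma \ref{lem:torsion} would come from a family on $B$ joining degree $0$ to degree $-d$. So $r$ is onto, and we have an exact sequence of Lie groups
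\[
0\to\Pic(B)\xrightarrow{\ \pi^*\ }\Pic^\tau(X)\xrightarrow{\ r\ }T^*\to0 .
\]
In its homotopy sequence, the image of the boundary map $\pi_1(T^*)\to\pi_0(\Pic(B))=\mathbb Z$ is the kernel of $\mathbb Z\to\pi_0(\Pic^\tau(X))\subset H^2(X,\mathbb Z)$, namely $d(X)\mathbb Z$. By Theorem \ref{thm:main}, the same applies to
\[
0\to\Pic(P)\to\Pic^\tau(\cM)\to\Pic^0(\Phi)\to0,
\]
where the image is $d(\cM)\mathbb Z$.

By Lemmas \ref{lem:base} and \ref{lem:fibre}, $\Lambda$ is a continuous pointed map from the first fibration to the second. It induces an isomorphism $T^*\to\Pic^0(\Phi)$ on the bases, and multiplication by $-2$ on $\pi_0$ of the fibres. Naturality of the boundary map gives $d(\cM)=2d(X)$. This is also the invariant of the pull-back of $X$ to a connected unramified double cover of $B$. Finally, $d$ is the order of the torsion of $H^2$, so it is a topological invariant.
\end{proof}

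\begin{thebibliography}{99}

\bibitem{ABT} M. Aprodu, V. Br\^{\i}nz\u anescu, M. Toma, \emph{Holomorphic vector bundles on primary Kodaira surfaces}, Math. Z. \textbf{242} (2002), 63--73.

\bibitem{AMT} M. Aprodu, R. Moraru, M. Toma, \emph{Two-dimensional moduli spaces of vector bundles over Kodaira surfaces}, Adv. Math. \textbf{231} (2012), 1202--1215; arXiv:1207.1972.

\bibitem{Atiyah} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BL} C. B\u anic\u a, J. Le Potier, \emph{Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques}, J. Reine Angew. Math. \textbf{378} (1987), 1--31.

\bibitem{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

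\bibitem{Boulter} E. Boulter, \emph{Moduli spaces of stably irreducible sheaves on Kodaira surfaces}, Complex Manifolds \textbf{10} (2023); arXiv:2112.00058.

\bibitem{BM1} V. Br\^{\i}nz\u anescu, R. Moraru, \emph{Holomorphic rank-2 vector bundles on non-K\"ahler elliptic surfaces}, Ann. Inst. Fourier \textbf{55} (2005), 1659--1683.

\bibitem{BM2} V. Br\^{\i}nz\u anescu, R. Moraru, \emph{Twisted Fourier--Mukai transforms and bundles on non-K\"ahler elliptic surfaces}, Math. Res. Lett. \textbf{13} (2006), 501--514.

\bibitem{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Teleman-CCM} A. Teleman, \emph{Families of holomorphic bundles}, Commun. Contemp. Math. \textbf{10} (2008), 523--551.

\bibitem{Teleman-det} A. Teleman, \emph{A variation formula for the determinant line bundle. Compact subspaces of moduli spaces of stable bundles over class VII surfaces}, arXiv:1309.0350.

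\bibitem{Toma} M. Toma, \emph{Compact moduli spaces of stable sheaves over non-algebraic surfaces}, Doc. Math. \textbf{6} (2001), 11--29.

\bibitem{Weil} A. Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

\end{thebibliography}

\end{document}
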